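# A one-martingale proof of the counting central limit theorem in the GOE–GUE crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell recently proved a central limit theorem for the bulk eigenvalue counting function of the Pandey–Mehta ensemble, with a variance between the GOE and GUE values. We give a short, self-contained proof that uses only Gaussian integration by parts and basic Itô calculus. It shows that the count lies within bounded $L^2$ distance of a Gaussian variable, uniformly over the whole crossover. This also improves the known error terms for the mean and variance.

## 1. Introduction

Let $W_1$ and $W_2$ be independent $N\times N$ GOE and GUE matrices. Their off-diagonal entries have variance $1/N$, and their diagonal entries have variances $2/N$ and $1/N$ respectively. The ensemble of Pandey and Mehta [PM] is
$$
W=\sqrt{\tau}\,W_1+\sqrt{1-\tau}\,W_2,\qquad \tau=\frac{1-\alpha^2}{1+\alpha^2}\in[0,1].
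$$
Let $\mathcal N(E)$ be the number of eigenvalues of $W$ in $(-\infty,E]$. For $|E|<2$, put
$$
F(E)=\frac1{2\pi}\int_{-2}^E\sqrt{4-x^2}\,dx,\qquad X(E)=\pi\bigl(\mathcal N(E)-NF(E)\bigr).
$$

### Known results

Gustavsson [G] proved the central limit theorem for $X(E)$ for the GUE, with variance $\frac12\log N$. O'Rourke [O] proved it for the GOE, with variance $\log N$. Bourgade, Mody and Pain [BMP] extended these results to $\beta$-ensembles, a family that does not contain the crossover. For the crossover, He [H] treated smooth mesoscopic statistics, and Campbell proved the following.

**Theorem A** (Campbell [C, Theorem 1.1]). *Fix $E\in(-2,2)$ and $0<\vartheta<1$. Let $T_N\asymp N^{-1+\vartheta}$ and $\alpha^2=\tanh(T_N/2)$. Then*
$$
\frac{\mathcal N(E)-NF(E)}{\pi^{-1}\sqrt{(1-\vartheta/2)\log N}}\xrightarrow{\ d\ }\operatorname{Normal}(0,1),
$$
$$
\mathbb E\,\mathcal N(E)=NF(E)+O\bigl((\log N)^{1/4}\bigr),\qquad
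\operatorname{Var}\mathcal N(E)=\frac{1-\vartheta/2}{\pi^2}\log N+O\bigl((\log N)^{3/4}\bigr).
$$
*In particular, the central limit theorem also holds with the exact mean and standard deviation.*

To my knowledge, the proof in [C] is the only previous one. It runs Dyson Brownian motion from a GOE matrix and follows the log-determinant along a characteristic. It relies on three substantial ingredients:

1. the rigidity theorem of Erdős, Yau and Yin [EYY], extended to all times by a mesh argument;
2. the Laplace transform asymptotics of Bourgade, Lopatto and Zeitouni [BLZ, Theorem B.1], for the initial GOE field;
3. a stopping-time bootstrap for two coupled stochastic equations, with dyadic martingale estimates, to get below the scale of rigidity.

### What is new

We prove a stronger theorem without any of these ingredients. Write $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$.

**Theorem 1.** *For each $\kappa>0$ there is a constant $C$ with the following property. For all $N\ge2$, $\tau\in[0,1]$ and $|E|\le2-\kappa$, one can construct $W$ and a standard normal variable $\xi$ on one probability space so that*
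$$
\|X(E)-\sigma\xi\|_2\le C,\qquad\text{where}\quad
\sigma^2=\frac12\log N+\frac12\log\min\Bigl\{N,\frac1{1-\tau}\Bigr\}.
\tag{1}
$$

**Theorem 1 implies Theorem A.** In Theorem A we have $\tau=e^{-T_N}$. Hence $1-\tau\asymp N^{-1+\vartheta}$ and $\sigma^2=(1-\vartheta/2)\log N+O(1)$. Dividing (1) by $\sigma$ gives the central limit theorem. The mean and the standard deviation are $1$-Lipschitz functionals on $L^2$, so $X(E)$ has mean $O(1)$ and standard deviation $\sigma+O(1)$. Therefore
$$
\mathbb E\,\mathcal N(E)=NF(E)+O(1),\qquad
\operatorname{Var}\mathcal N(E)=\frac{1-\vartheta/2}{\pi^2}\log N+O\bigl(\sqrt{\log N}\bigr).
$$
Both errors are smaller than those in Theorem A. Its last assertion follows by Slutsky's theorem. ∎

Theorem 1 also covers the GOE, the GUE and the critical regime $1-\tau\asymp1/N$.

Two choices make the proof short. First, we grow the whole matrix from zero, using real symmetric noise until time $\tau$ and complex Hermitian noise from time $\tau$ to time $1$. There is then no initial random field to analyse. The count is a single martingale up to a bounded error, and the real noise doubles the rate of its quadratic variation until time $\tau$.

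Second, every error produced by the flow is a time integral, so moment bounds at fixed times are enough. One integration by parts gives such bounds with no logarithmic loss, and the errors are then integrable down to height $1/N$. No stopping times, exceptional events or intermediate scales are needed.

### Credit for the methods

Following the log-determinant along a characteristic is the strategy of [C], which builds on [HL, LS]. Characteristics for a matrix martingale started at zero are used in [SW]. Eisley and Zhang [EZ] concatenate real and complex dynamics for a different purpose, namely gap and edge universality. Lemma 2 adapts the recursive moment method of Lee and Schnelli [LeS], in the form used in [BMP]. Resolvent bounds of this precision for Wigner matrices go back to [CMS]. Step 1 of Section 4 is a trigonometric form of an estimate used in [BLZ, C].

Everything we need from these methods is proved below. The proof of Theorem 1 occupies Sections 2–4 and quotes no result from random matrix theory. Section 5 is an optional extension to several energies.

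## 2. The flow

Constants $C$, and the constants implicit in $O(\cdot)$ and $\asymp$, depend only on $\kappa$. We write $O_2(1)$ for a random variable of $L^2$ norm at most $C$, and $\langle A\rangle=N^{-1}\operatorname{tr}A$.

Let $B^{(1)}$ and $B^{(2)}$ be independent matrix Brownian motions started at $0$, whose values at time $1$ are a GOE and a GUE matrix respectively. For $0\le t\le1$, set
$$
H_t=B^{(1)}_{t\wedge\tau}+B^{(2)}_{(t-\tau)_+},\qquad \chi_t=\mathbf 1_{\{t<\tau\}}.
$$
Then $H_1$ has the law of $W$, and we take $W=H_1$. The quadratic covariations are
$$
d[H_{ij},H_{kl}]_t=\frac1N\bigl(\delta_{il}\delta_{jk}+\chi_t\,\delta_{ik}\delta_{jl}\bigr)\,dt.
\tag{2}
$$

At a given time $t$, write $G(z)=(H_t-z)^{-1}$ and $s(z)=\langle G(z)\rangle$. For $y=\operatorname{Im}z>0$, the spectral theorem gives
$$
\|G\|_{\rm op}\le\frac1y,\qquad
|s'(z)|=|\langle G^2\rangle|\le\langle GG^*\rangle=\frac{\operatorname{Im}s}{y}.
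\tag{3}
$$

Write $E=-2\cos\psi$ with $0<\psi<\pi$, so that $\sin\psi\ge1/C$, and let $m=e^{i\psi}$. We follow the straight line
$$
z_t=-\bar m-tm+\frac iN,\qquad y_t=\operatorname{Im}z_t=(1-t)\sin\psi+\frac1N,
$$
which ends at $z_1=E+i/N$. Along it, put
$$
G_t=(H_t-z_t)^{-1},\qquad s_t=\langle G_t\rangle,\qquad q_t=\langle G_t^2\rangle.
$$
All errors along the flow will be bounded by multiples of
$$
e_t=1+\frac1{Ny_t^2},\qquad\text{which satisfies}\quad
\int_0^1e_t\,dt\le1+\frac1{\sin\psi}\le C.
\tag{4}
$$

## 3. A resolvent estimate at a fixed time

Fix $t\in[0,1]$ and let $P(z)=t\,s(z)^2+z\,s(z)+1$.

**Lemma 2.** *If $|z|\le4$ and $y=\operatorname{Im}z\ge1/(2N)$, then $\|P(z)\|_4\le C/(Ny)$.*

*Proof.* Write $H=H_t$ and $r=t\wedge\tau$. Let $f$ be a polynomial in the entries of $G=(H-z)^{-1}$ and $G^*=(H-\bar z)^{-1}$. Regard $f$ as a rational function of all $N^2$ entries of $H$, with partial derivatives $\partial_{ij}$. On Hermitian matrices, $f$ and its derivatives are bounded. By (2), Gaussian integration by parts reads
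$$
\mathbb E[H_{ij}f]=\sum_{k,l}\mathbb E[H_{ij}H_{kl}]\;\mathbb E[\partial_{kl}f]
=\frac1N\,\mathbb E[t\,\partial_{ji}f+r\,\partial_{ij}f].
$$
Apply this to $G_{ji}f$ and sum over $i,j$. Since $\langle HG\rangle=1+zs$ and $\partial_{kl}G_{ab}=-G_{ak}G_{lb}$, we obtain
$$
\mathbb E[Pf]=-\frac rN\,\mathbb E\bigl[\langle GG^{\mathsf T}\rangle f\bigr]+\frac1{N^2}\,\mathbb E[Df],
\tag{5}
$$
where $D=\sum_{i,j}A_{ij}\partial_{ij}$ and $A=tG+rG^{\mathsf T}$.

Put $u=1+|ts|$. We have $Ds=-\langle GAG\rangle$, $D\bar s=-\langle G^*AG^*\rangle$ and $\|A\|_{\rm op}\le2t/y$. So Cauchy–Schwarz and (3) give
$$
r\,|\langle GG^{\mathsf T}\rangle|\le\frac uy,\qquad
|Ds|,\,|D\bar s|\le\frac{2u}{y^2},\qquad
|DP|,\,|D\bar P|\le|2ts+z|\,\frac{2u}{y^2}\le\frac{8u^2}{y^2}.
$$
Take $f=P\bar P^{\,2}$ in (5), and set $x=\|P\|_4$ and $w=\|u\|_4/(Ny)$. Hölder's inequality gives
$$
x^4\le wx^3+24\,w^2x^2,\qquad\text{so}\qquad x\le6w.
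$$
On the other hand, the identity $(ts)^2=tP-z\,ts-t$ gives $|ts|^2\le|P|+4|ts|+1$. Hence $u^2\le C(1+|P|)$, and so $\|u\|_4^2\le C(1+x)$. Combining the two bounds,
$$
x^2\le\frac{C(1+x)}{(Ny)^2}.
$$
Since $Ny\ge1/2$, this implies $x\le C/(Ny)$. ∎

**Lemma 3.** *For $0\le t\le1$,*
$$
\|s_t-m\|_4\le\frac C{Ny_t},\qquad \|s_t\|_4\le C,\qquad \|q_t\|_2\le Ce_t.
$$

*Proof.* Since $|m|=1$, the definition of $z_t$ gives
$$
P(z_t)=(s_t-m)(ts_t-\bar m)+\frac{is_t}N .
$$
For every realization, $\operatorname{Im}(ts_t-\bar m)\ge\sin\psi$ and $|s_t|\le1/y_t$. So Lemma 2 gives the first bound. The second follows because $Ny_t\ge1$.

Next, $P'(z_t)=(2ts_t+z_t)q_t+s_t$, which we rewrite as
$$
(2tm+z_t)\,q_t=P'(z_t)-s_t-2t(s_t-m)q_t.
$$
The coefficient on the left has imaginary part at least $\sin\psi$. Lemma 2 applies on the circle of radius $y_t/2$ about $z_t$, so Cauchy's formula and Minkowski's inequality give $\|P'(z_t)\|_2\le C/(Ny_t^2)$. By (3),
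$$
\|(s_t-m)q_t\|_2\le\frac{\|s_t-m\|_4\,\|s_t\|_4}{y_t}\le\frac C{Ny_t^2}.
$$
Together with $\|s_t\|_2\le C$, these estimates prove the third bound. ∎

## 4. Proof of Theorem 1

Let $L_t=\operatorname{tr}\log(H_t-z_t)$, where the logarithm has argument in $(-\pi,0)$. This is a smooth function of $(H_t,z_t)$, being a continuous logarithm of the nonvanishing polynomial $\det(H_t-z_t)$. We will use the function
$$
g(\phi)=\phi-\sin\phi\cos\phi=\int_0^\phi2\sin^2x\,dx.
$$
Substituting $x=-2\cos\phi$ in the definition of $F$ shows that $\pi F(E)=g(\psi)$.

### Step 1. From the count to the log-determinant

For each eigenvalue $\lambda_j$ of $W$, let $-\phi_j\in(-\pi,0)$ be the argument of $\lambda_j-E-i/N$. Then $\lambda_j\le E$ exactly when $\phi_j\ge\pi/2$. Since $N|\lambda_j-z_1|\sin\phi_j=1$, we also have
$$
\operatorname{Im}L_1=-\sum_j\phi_j,\qquad s_1=\sum_je^{i\phi_j}\sin\phi_j.
$$
For $0\le\phi\le\pi/2$, we have $0\le g(\phi)\le\pi\sin^2\phi$ and $g(\pi-\phi)=\pi-g(\phi)$. Hence
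$$
\bigl|\pi\mathbf 1_{\{\phi\ge\pi/2\}}-g(\phi)\bigr|\le\pi\sin^2\phi\qquad(0<\phi<\pi).
$$
Summing over the $\phi_j$ gives $|\pi\mathcal N(E)+\operatorname{Im}L_1+\operatorname{Re}s_1|\le\pi\operatorname{Im}s_1$. By Lemma 3,
$$
\pi\mathcal N(E)=-\operatorname{Im}L_1+O_2(1).
\tag{6}
$$

### Step 2. From the log-determinant to a martingale

Since $\dot z_t=-m$, Itô's formula gives
$$
dL_t=\operatorname{tr}(G_t\,dH_t)+Nms_t\,dt-\tfrac12\operatorname{tr}(G_t\,dH_t\,G_t\,dH_t).
$$
By (2), the last trace equals $\bigl(Ns_t^2+\chi_t\langle G_tG_t^{\mathsf T}\rangle\bigr)dt$. When $\chi_t=1$, the matrix $H_t$ is real symmetric, so $G_t^{\mathsf T}=G_t$. This is why the real noise is run first. Completing the square, we get
$$
dL_t=\operatorname{tr}(G_t\,dH_t)+\frac N2m^2\,dt-\frac12\Bigl(N(s_t-m)^2+\chi_tq_t\Bigr)dt.
\tag{7}
$$
By Lemma 3, the last bracket has $L^2$ norm at most $Ce_t$. Its time integral is therefore $O_2(1)$, by (4) and Minkowski's inequality.

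The initial value is deterministic: $L_0=N\log(\bar m-i/N)=-iN\psi+O(1)$. Thus
$$
\operatorname{Im}\Bigl(L_0+\frac N2m^2\Bigr)=-Ng(\psi)+O(1)=-\pi NF(E)+O(1).
$$
Integrate (7), take imaginary parts and use (6). With $\operatorname{Im}G=(G-G^*)/2i$, this gives
$$
X(E)=M_1+O_2(1),\qquad M_t=-\int_0^t\operatorname{tr}\bigl((\operatorname{Im}G_r)\,dH_r\bigr).
\tag{8}
$$
The integrand is Hermitian and has norm at most $N$, so $M$ is a real, continuous, square-integrable martingale.

### Step 3. From the martingale to a Gaussian

Use (2), the symmetry of $G_t$ for $t<\tau$, and the identity $(\operatorname{Im}\zeta)^2=\frac12\bigl(|\zeta|^2-\operatorname{Re}(\zeta^2)\bigr)$. They give $d[M]_t=a_t\,dt$, where
$$
a_t=(1+\chi_t)\bigl\langle(\operatorname{Im}G_t)^2\bigr\rangle
=\frac{1+\chi_t}2\Bigl(\frac{\operatorname{Im}s_t}{y_t}-\operatorname{Re}q_t\Bigr).
$$
Here $a_t>0$, because $\operatorname{Im}G_t$ is positive definite. Compare $a_t$ with the deterministic rate
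$$
b_t=\frac{1+\chi_t}2\cdot\frac{\sin\psi}{y_t}.
$$
Since $\operatorname{Im}m=\sin\psi$, Lemma 3 gives $\mathbb E|a_t-b_t|\le Ce_t$.

The continuous martingale $Z_t=\int_0^t\sqrt{b_r/a_r}\,dM_r$ has the deterministic quadratic variation $\int_0^tb_r\,dr$. By Lévy's characterization, $Z_1$ is a centered Gaussian with variance $v=\int_0^1b_t\,dt$. By Itô's isometry and (4),
$$
\mathbb E(M_1-Z_1)^2=\int_0^1\mathbb E\bigl(\sqrt{a_t}-\sqrt{b_t}\bigr)^2dt\le\int_0^1\mathbb E|a_t-b_t|\,dt\le C.
\tag{9}
$$

It remains to compute $v$. We have $\dot y_t=-\sin\psi$, and also $y_0\asymp1$, $y_1=1/N$ and $y_\tau\asymp\max\{1-\tau,1/N\}$. Hence
$$
v=\frac12\log\frac{y_0}{y_1}+\frac12\log\frac{y_0}{y_\tau}=\sigma^2+O(1).
$$
In particular, $|\sqrt v-\sigma|\le|v-\sigma^2|^{1/2}\le C$. With $\xi=Z_1/\sqrt v$, equations (8) and (9) give $\|X(E)-\sigma\xi\|_2\le C$. This proves Theorem 1, and with it Theorem A. ∎

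## 5. Several energies

A joint central limit theorem is outlined in [C], with the covariance calculation omitted. The representation (8) gives a short proof, uniformly in $\tau$. Put
$$
\Sigma(E,\tilde E)=\frac12\log\frac1{|E-\tilde E|+N^{-1}}+\frac12\log\frac1{|E-\tilde E|+1-\tau+N^{-1}}.
$$

**Proposition 4.** *Uniformly for $\tau\in[0,1]$ and $|E|,|\tilde E|\le2-\kappa$,*
$$
\operatorname{Cov}\bigl(X(E),X(\tilde E)\bigr)=\Sigma(E,\tilde E)+O\bigl(\sqrt{\log N}\bigr).
$$
*Moreover, fix $k$ and let $\tau$ and $E_1,\dots,E_k\in[-2+\kappa,2-\kappa]$ depend on $N$ so that $\Sigma(E_i,E_j)/\log N\to c_{ij}$. Then $\bigl(X(E_i)/\sqrt{\log N}\bigr)_{i\le k}$ converges in law to the centered Gaussian vector with covariance $(c_{ij})$.*

*Proof.* Use the same process $H_t$ for all energies, and mark the quantities belonging to $\tilde E$ with a tilde. The heights $y_t$, and hence the weights $e_t$, are comparable for all energies in $[-2+\kappa,2-\kappa]$. We claim that
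$$
\mathbb E\bigl|[M,\tilde M]_1-\Sigma(E,\tilde E)\bigr|\le C.
\tag{10}
$$
For $E=\tilde E$, this was shown in Step 3. Otherwise, (2) and the resolvent identity give
$$
\frac{d[M,\tilde M]_t}{dt}
=(1+\chi_t)\langle\operatorname{Im}G_t\,\operatorname{Im}\tilde G_t\rangle
=\frac{1+\chi_t}2\operatorname{Re}\left(\frac{s_t-\overline{\tilde s_t}}{z_t-\overline{\tilde z_t}}-\frac{s_t-\tilde s_t}{z_t-\tilde z_t}\right).
$$
Regarding $z_t$ and $s_t$ as functions of $\psi$, we have $|\partial_\psi s_t|\le2|q_t|$. Also $|z_t-\tilde z_t|\ge|\cos\psi-\cos\tilde\psi|\ge|\psi-\tilde\psi|/C$. Integrating in $\psi$ and applying Lemma 3 shows that the second quotient has $L^2$ norm at most $Ce_t$.

The denominator of the first quotient has modulus
$$
\ell_t=|z_t-\overline{\tilde z_t}|\asymp|E-\tilde E|+1-t+N^{-1},
$$
and $\ell_t\ge y_t$. Replacing $s_t,\tilde s_t$ by $m,\tilde m$ in that quotient therefore costs at most $Ce_t$ in $L^2$. After this replacement, its real part is $-\frac d{dt}\log\ell_t$. By (4),
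$$
[M,\tilde M]_1=\frac12\log\frac{\ell_0}{\ell_1}+\frac12\log\frac{\ell_0}{\ell_\tau}+O_2(1),
$$
which proves (10).

The covariance formula now follows from (8), (10) and Cauchy–Schwarz. For the joint limit, let $Y$ be a fixed real linear combination of the $k$ martingales, divided by $\sqrt{\log N}$. By (10), $[Y]_1$ converges in probability to the corresponding value $c$ of the quadratic form $(c_{ij})$. By the Dambis–Dubins–Schwarz theorem, $Y_1$ is the value of a standard Brownian motion at time $[Y]_1$. Continuity of Brownian paths then shows that $Y_1$ converges in law to $\operatorname{Normal}(0,c)$. Equation (8) and the Cramér–Wold theorem finish the proof. ∎

In the setting of Theorem A, with $|E-\tilde E|\asymp N^{-a}$ and $0<a<1$, we get $\Sigma(E,\tilde E)=\frac12\bigl(a+\min\{a,1-\vartheta\}\bigr)\log N+O(1)$. This agrees with the covariance stated in [C].
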